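\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli spaces of threefolds near the Noether line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
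For every $p_g\ge 23$, we determine the irreducible components of the moduli spaces of canonical threefolds of geometric genus $p_g$ with the smallest and the second smallest volume. These are the threefolds with $K^3\le\frac43p_g-\frac83$. All of them are simple fibrations in $(1,2)$-surfaces, apart from one series of index three for which equality holds. This gives the optimal constant in a conjecture of Coughlan and Pignatelli. We also find the components of the moduli space of simple fibrations in the whole region $K^3\le\frac32p_g-3$, where their number can be quadratic in $p_g$. Finally, we show that the moduli stacks are non-reduced already for the smallest volume: they have linearly many embedded or everywhere non-reduced components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A projective variety is \emph{canonical} if it has canonical singularities and ample canonical class. Canonical varieties with given invariants have a moduli space \cite{Kollar}, but there are few cases in which one can list its components. The model for such results is Horikawa's work on surfaces with $K^2=2p_g-4$ and $K^2=2p_g-3$, the two smallest volumes allowed by Noether's inequality \cite{Hor1,Hor2}.

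For threefolds the Noether inequality reads $K^3\ge\frac43p_g-\frac{10}3$ \cite{CCJ,CCJAdd,CHJ}. Hu and Zhang \cite{HZ} refined it according to the residue of $p_g$ modulo $3$. The smallest volume is $\frac43p_g-\frac{10}3+\frac N6$, where $N\in\{0,1,2\}$ and $N\equiv p_g+2 \pmod 3$. Threefolds of this volume are said to lie on the refined Noether line.

Their moduli spaces were described by Coughlan, Hu, Pignatelli and Zhang \cite{CHPZ}, using the simple fibrations in $(1,2)$-surfaces of \cite{CP}. The main theorem of \cite{CHPZ} gives a stratification and the dimension, and it places the number of irreducible components between $\frac{37}{156}p_g+O(1)$ and $\frac14p_g+O(1)$. In this paper we extend that theorem to larger volumes, with an exact count of the components, and we study the scheme structure.

\subsection{Main theorems}
Let $\mathfrak M_{K^3,p_g}$ be the moduli stack of canonical threefolds with the indicated invariants, and let $\M_{K^3,p_g}$ be its coarse space.

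\begin{thm}\label{thm: main1}
Suppose that $p_g\ge23$ and $K^3\le\frac43p_g-\frac83$. Then $\M_{K^3,p_g}$ is non-empty exactly in the following two cases, where $d$ and $N$ are integers. Its irreducible components are unirational, and their number $\nu$ is as stated.
\begin{itemize}
\item[(A)] $p_g=3d+N-2$ and $K^3=4d+\frac32N-6$, with $0\le N\le4$. Then
\[
\nu=\left\lfloor\frac{25d+8N-3}{26}\right\rfloor-\left\lceil\frac{d+N}4\right\rceil+2,
\]
except that there is one more component when $(N,d)$ is $(2,14)$, $(3,22)$, $(4,30)$ or $(4,7)$. The dimension is $169d-56\lceil\frac{d+N}4\rceil+53N+16$.
\item[(B)] $p_g=3d$ and $K^3=4d-\frac83$. Then
\[
\nu=1+\sum_{j=0}^5\#(I_j\cap2\ZZ),
\]
except that there is one more component when $d\le15$. Here
\begin{align*}
I_0&=\left[\tfrac{d+11}{13},\tfrac{d+3}4\right],&
I_1&=\left[\tfrac{d+2}4,d+3\right],&
I_2&=\left[\tfrac{d+5}{13},\tfrac{3d+3}2\right],\\
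I_3&=\left[\tfrac{d+2}4,\tfrac{3d}2\right],&
I_4&=\left[\tfrac{d+2}3,\tfrac{3d+1}2\right],&
I_5&=\left[\tfrac{2d+2}3,\tfrac{3d+1}2\right].
\end{align*}
The dimension is $155d+O(1)$.
\end{itemize}
In particular, $\nu=\frac{37}{156}p_g+O(1)$ in case (A), and $\nu=\frac{97}{104}p_g+O(1)$ in case (B).
\end{thm}

The refined Noether line is case (A) with $N\le2$. The remaining cases give the second smallest volume for each $p_g\ge 23$. We also obtain the dimension of every component, see \eqref{eq: dim simple} and \eqref{eq: dim exc}.

For simple fibrations we can go arbitrarily far from the Noether line.

\begin{thm}\label{thm: main2}
Suppose that $p_g\ge23$, $K^3\in\frac12\ZZ$ and $\frac43p_g-\frac{10}3\le K^3\le\frac32p_g-3$. Set $N=6K^3-8p_g+20$ and $d=3p_g-2K^3-6$. The threefolds with $h^2(\hol_X)=0$ that admit a simple fibration over $\PP^1$ form an open subset of $\M_{K^3,p_g}$. Its irreducible components are unirational. They correspond bijectively to the admissible pairs $(r,s)$ of Definition \ref{def: admissible} at which the piecewise linear function \eqref{eq: phi} is non-negative. Their number is
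\[
\left(\frac{37}{156}+\frac2{13}\left\lfloor\frac N5\right\rfloor\right)p_g+O(1)
\]
for fixed $N$, and at least $\frac4{325}p_g^2-O(p_g)$ when $N=\frac45p_g+O(1)$.
\end{thm}

Non-reduced moduli spaces of varieties of general type are known to exist \cite{Cat,Vakil}. For threefolds they occur at the very edge of the geography.

\begin{thm}\label{thm: main3}
Keep the notation and assumptions of Theorem \ref{thm: main2}.
\begin{enumerate}
\item If $N=0$, then $\mathfrak M_{K^3,p_g}$ is generically reduced, and it has at least $\frac5{24}p_g-O(1)$ embedded components.
\item For fixed $N\ge1$, at least $\frac3{104}p_g-O(1)$ irreducible components of $\mathfrak M_{K^3,p_g}$ are everywhere non-reduced, of multiplicity exactly $2^N$.
\end{enumerate}
\end{thm}

\subsection{Idea of the proof}
The first step is a classification. Exceptional fibrations are introduced in Definition \ref{def: exc}. They have one fibre that is a complete intersection of degree $(3,10)$ in $\PP(1,1,2,3,5)$, like the examples in \cite[\S7.3]{CHPZ}.

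\begin{thm}\label{thm: main4}
Let $X$ be a canonical threefold with $p_g\ge11$ and $K_X^3\le\frac43p_g-\frac83$. Then there is a crepant birational morphism $X_0\to X$ such that $X_0$ has a simple or an exceptional fibration over $\PP^1$. The second case occurs only if $K_X^3=\frac43p_g-\frac83$ and $3\mid p_g$. If $p_g\ge23$, then $X_0=X$.
\end{thm}

Following a conjecture in \cite{CP}, Pignatelli \cite{Pig} asked for the largest $\varepsilon$ such that all threefolds with $K^3<\frac43p_g-\frac{10}3+\varepsilon$ and $p_g\gg0$ are simple fibrations. It is shown in \cite{CHPZ} that $\frac12\le\varepsilon\le\frac23$. By Theorem \ref{thm: main4}, the answer is $\frac23$.

To prove this, we write the distance from the Noether line as $\frac N6+\kappa$, where $\kappa$ measures the extra generators of the relative canonical algebra. An extra generator of degree $k$ contributes at least $\frac1k$ to $\kappa$. Reid's Riemann--Roch formula shows that a non-simple fibration has one of degree $2$ or $3$. The use of that formula, and of the genus two fibration on a canonical divisor, comes from \cite{CCJ,HZ,CHPZ}.

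We then stratify the moduli space by the splitting type of the relative canonical algebra. To show that a stratum gives a component, we compare dimensions, as in \cite[\S6]{CHPZ}. For the converse we use a lower bound for the dimension of every component. The multiplicity $2^N$ comes from a second order obstruction at each of the $N$ points of index two.

\subsection{Structure of the paper}
Section \ref{sec: slope} classifies the fibrations of small slope. Section \ref{sec: models} gives their equations and proves Theorem \ref{thm: main4}. Theorems \ref{thm: main1} and \ref{thm: main2} are proved in Section \ref{sec: moduli}, and Theorem \ref{thm: main3} in Section \ref{sec: scheme}. Appendix \ref{app: fibration} provides the fibration, and Appendix \ref{app: sing} decides which equations have canonical singularities.

\subsection{Notation}
We work over $\CC$.
\begin{itemize}
\item A \emph{fibration in $(1,2)$-surfaces} is a morphism $f\colon X\to B$ from a projective threefold with canonical singularities onto a smooth curve, such that $K_X$ is $f$-ample and the general fibre $F$ is connected with $K_F^2=1$ and $p_g(F)=2$.
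\item The variables $x_0,x_1,y,z$ have degrees $1,1,2,5$. We write $n_+=\max\{n,0\}$.
\item In families of threefolds, all $\omega^{[m]}$ are required to be flat and to commute with base change \cite{Kollar}. In such a family, having canonical singularities is an open condition \cite{Kaw}.
\end{itemize}

\section{Fibrations in \texorpdfstring{$(1,2)$}{(1,2)}-surfaces with small slope}\label{sec: slope}

\subsection{General setting}
Let $f\colon X\to B$ be a fibration in $(1,2)$-surfaces, and let $\R=\bigoplus_m\R_m=\bigoplus_m f_*\omega_{X/B}^{[m]}$. Kawamata--Viehweg vanishing, Koll\'ar's torsion-freeness theorem and duality give
\begin{equation}\label{eq: vanishing}
R^1f_*\omega_X^{[m]}=0\quad(m\ge0),\qquad R^2f_*\omega_X^{[m]}=0\quad(m\ge2).
\end{equation}
By \cite{Hor2}, the generic stalk of $\R$ is $\CC(B)[x_0,x_1,y,z]/(z^2-G)$, where $G(x_0,x_1,y)$ has degree $10$ and contains $y^5$. The involution $z\mapsto-z$ preserves $\R$, so $\R=\R^+\oplus\R^-$. Let $\E_2$ be the line bundle obtained from $\R_2/\Sym^2\R_1$ by dividing out the torsion. Set
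\[
\delta=\deg\R_1,\quad d_2=\deg\E_2,\quad N=3d_2-2\delta,\quad d=\delta-d_2,
\]
and $\kappa=K_{X/B}^3-\delta-\frac12d_2$. Then
\begin{equation}\label{eq: slope}
K_{X/B}^3=\tfrac43\delta+\tfrac16N+\kappa.
\end{equation}

For $p\in B$, let $t$ be a local parameter, let $x_0,x_1$ be a basis of $\R_{1,p}$, and let $y\in\R_{2,p}$ lift a generator of $\E_2$. Put $P_p=\hol_{B,p}[x_0,x_1,y]\subseteq\R_p^+$, and
\[
\tau_m=\sum_{p\in B}\operatorname{length}(\R_p^+/P_p)_m.
\]
Filter $\R_m^+$ by the degree in $y$. The $k$-th graded piece contains $\Sym^{m-2k}\R_1\otimes\E_2^k$ with finite colength, and
\begin{equation}\label{eq: degree}
\deg\R_m^+=\tau_m+\sum_k\deg(\Sym^{m-2k}\R_1\otimes\E_2^k).
\end{equation}
The sum is asymptotic to $\frac{m^3}{12}(\delta+\frac12d_2)$. Since $X\to\Proj\R^+$ is finite of degree two, the left side is asymptotic to $\frac{m^3}{12}K_{X/B}^3$. Hence, for sufficiently divisible $m$,
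\begin{equation}\label{eq: asymptotic}
\tau_m=\tfrac1{12}\kappa m^3+O(m^2).
\end{equation}

\begin{lem}\label{lem: pole}
Suppose that $\R_p^+$ and $P_p$ differ in degree $k$. Then $u=\gamma/t\in\R_p^+$ for some non-zero $\gamma\in\CC[x_0,x_1,y]$ of degree $k$, and $\kappa\ge\frac1k$. Equality holds if and only if $\R_p^+=P_p[u]$ and $\R_q^+=P_q$ for all $q\ne p$.
\end{lem}

\begin{proof}
Any non-zero element of $(\R_p^+/P_p)_k$ killed by $t$ gives such a $\gamma$. We have
\begin{equation}\label{eq: Pu}
P_p[u]=P_p\oplus\bigoplus_{i\ge1}u^i\,\CC[x_0,x_1,y].
\end{equation}
As $\dim\CC[x_0,x_1,y]_n\sim n^2/4$, the length of $(P_p[u]/P_p)_m$ is asymptotic to $m^3/(12k)$. The inequality follows from \eqref{eq: asymptotic}.

The ring $P_p[u]$ is normal, because the hypersurface $tu=\gamma$ is regular outside the codimension two subset $t=u=0$. Let $A$ be $P_p[u]$, or $P_q$ with $q\neq p$, and suppose that the corresponding stalk of $\R^+$ contains some $v\notin A$ of degree $l$. Then $v$ has a pole along a prime divisor $\mathfrak p$ in the closed fibre of $\Spec A$. Consider the products $v^ia$, where $i\ge1$ and $a$ runs through lifts of a basis of $(A/\mathfrak p)_{m-il}$. Their orders of pole show that they are linearly independent modulo $A$. Since $\dim A/\mathfrak p=3$, their number is at least a positive multiple of $m^3$ for divisible $m$. Thus $\kappa>\frac1k$.
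\end{proof}

There is a natural choice of $z$. Away from codimension two, $\Spec\R_p$ is a $\CC^*$-bundle over the smooth locus of $X$. A local generator $w$ of $\omega_{X/B}$ is a function of degree one on this bundle. Multiplied by $dt$, it is also a $3$-form $\underline w$ on $X$. The form $\Omega=w^{-2}dw\wedge\underline w$ is independent of $w$, so it generates the dualizing sheaf of $\Spec\R_p$. Set
\begin{equation}\label{eq: z}
z=\frac{dt\wedge dx_0\wedge dx_1\wedge dy}{\Omega}\in\R_{5,p}.
\end{equation}
Over $\CC(B)$ this element defines the ramification divisor, so it is anti-invariant. The formula defines an inclusion $\det\R_1\otimes\E_2\subseteq\R_5^-$. Therefore the coefficient $c$ of $y^5$ in $z^2$ is a non-zero rational section of $\E_2^3\otimes(\det\R_1)^{-2}$, and
\[
N=\sum_{p\in B}\ord_pc.
\]

\begin{lem}\label{lem: z}
If $\R_p^+=P_p$, then $\R_p^-=\R_p^+z$. If $\R_p^+=P_p[u]$ with $u$ as in Lemma \ref{lem: pole}, then $\R_p^-=\R_p^+\,z/t$. If moreover $\gamma\in(x_0,x_1)$, then $\ord_pc\ge2$.
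\end{lem}

\begin{proof}
The dualizing sheaf of $\Spec\R_p^+$ is generated by the numerator of \eqref{eq: z} in the first case, and by this form divided by $t$ in the second. So $z$, respectively $z/t$, defines the reduced ramification divisor of $\Spec\R_p\to\Spec\R_p^+$. Every anti-invariant function vanishes on that divisor, hence is a multiple of it. For the last claim, write $(z/t)^2$ as a polynomial in $x_0,x_1,y,u$ and put $x_0=x_1=0$.
\end{proof}

Thus $\kappa\ge0$, with equality if and only if every $\R_p$ has the form $P_p[z]/(z^2-G)$. This says that $f$ is \emph{simple} in the sense of \cite[\S4]{CP}.

\begin{df}\label{def: exc}
The fibration $f$ is \emph{exceptional} if $N=2$ and there is a point $p$ such that $\R_p^+=P_p[\gamma/t]$ with $0\neq\gamma\in\CC[x_0,x_1,y]_3$, while $\R_q^+=P_q$ for $q\ne p$. In this case $\kappa=\frac13$.
\end{df}

\subsection{Two estimates for \texorpdfstring{$N$}{N}}

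\begin{lem}\label{lem: N}
We have $\ord_pc\ge0$ for every $p$. If $\R_p^+$ and $P_p$ differ in degree two, then $\ord_pc\ge1$.
\end{lem}

\begin{proof}
We work over a small affine neighbourhood of $p$. Let $X'\to X$ be a resolution on which $x_1/x_0$ is a morphism to $\PP^1$. Write $\operatorname{div}(x_i)=S_i+Z$, where $S_0,S_1$ are fibres of this morphism and $Z\ge0$. After a general constant linear change of $x_0,x_1$, the surface $S=S_1$ is smooth, has no vertical component, and has as generic fibre over $B$ the genus two curve
\[
z^2=G(1,0,y)=cy^5+\cdots.
\]
By \eqref{eq: vanishing}, $H^1(X',K_{X'})=0$. So every regular $2$-form on $S$ is the residue of a section of $K_{X'}+S$, that is, of $g/x_1$ for some $g\in\R_2$. By \eqref{eq: z}, this residue is $\pm g(1,0,y)\alpha$, where $\alpha=dt\wedge dy/z$. Hence every regular $2$-form on $S$ is $(\lambda y+\mu)\alpha$, with $\lambda\in\hol_{B,p}$ and $\mu\in\CC(B)$. The form $\alpha$ itself is the residue of $\pm x_0^2/x_1$, so it is regular with divisor $Z|_S$.

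Let $S'$ be the relatively minimal model of $S$, and let $\Gamma\subset S'$ be the section given by the Weierstrass point $y=\infty$. The relative canonical algebra of $S'$ is locally generated by its parts of degree one and two and by one element of degree three, which vanishes at the Weierstrass points \cite{CaP}. Large odd multiples of $K_{S'}$ are relatively free, so at each point some generator of odd degree does not vanish. It follows that some regular $2$-form $\beta=(\lambda y+\mu)\alpha$ does not vanish at the point of $\Gamma$ over $p$.

Take local coordinates $t,v$ at that point with $\Gamma=\{v=0\}$. Then
\[
\alpha=(a(t)v^2+O(v^3))\,dt\wedge dv,\qquad\beta=(b(t)+O(v))\,dt\wedge dv,
\]
with $b(0)\ne0$. The leading terms of $y$ and $z$ are $\frac b{\lambda a}v^{-2}$ and $-\frac{2b}{\lambda a^2}v^{-5}$. Hence $c=4\lambda^3a/b^3$ is regular at $p$.

If $\R_p^+$ and $P_p$ differ in degree two, then $\gamma(x_0,x_1)/t\in\R_{2,p}$ for a quadratic form $\gamma\neq0$, because $y$ generates $\E_2$. By generality $\gamma(1,0)\ne0$. So $2Z\ge\operatorname{div}(t)$ near $S$, and $\alpha$ vanishes on the whole fibre over $p$. Thus $a(0)=0$.
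\end{proof}

Let $\{\frac1{r_Q}(1,-1,b_Q)\}$ be Reid's basket of $X$, with $0<b_Q\le\frac12r_Q$. Set $\sigma=\sum b_Q$ and $\theta=\sum b_Q^2/r_Q$, so that $\theta\le\frac12\sigma$.

\begin{lem}\label{lem: RR}
We have $N=\sigma+\tau_3-5\tau_2$ and $\kappa\le\frac12(\tau_3-\tau_2)$.
\end{lem}

\begin{proof}
By \eqref{eq: vanishing} and Riemann--Roch on $B$, the plurigenus formula \cite[Corollary 10.3]{YPG} takes the form
\[
\deg\R_m=\tfrac1{12}m(m-1)(2m-1)K_{X/B}^3+(2m-1)\delta+l(m)\qquad(m\ge2),
\]
with $l(2)=\frac12(\sigma-\theta)$ and $l(3)=\frac12(3\sigma-5\theta)$. By \eqref{eq: degree}, $\deg\R_2=3\delta+d_2+\tau_2$ and $\deg\R_3=7\delta+2d_2+\tau_3$. Therefore
\[
\tfrac12N+2\tau_2=\kappa-\theta+\sigma,\qquad
\tfrac14N+\tau_3=\tfrac52(\kappa-\theta)+\tfrac32\sigma.
\]
Solving these gives the formula for $N$, and $\kappa=\frac12(\tau_3-\tau_2)+\theta-\frac12\sigma$.
\end{proof}

\subsection{Main result}

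\begin{thm}\label{thm: gap}
If $f$ is not simple, then $N\ge1$ and $K_{X/B}^3\ge\frac43\delta+\frac23$. Equality holds if and only if $f$ is exceptional.
\end{thm}

\begin{proof}
Suppose first that $\tau_2>0$. Then $\kappa\ge\frac12$ and $N\ge1$, by Lemmas \ref{lem: pole} and \ref{lem: N}. If $\kappa=\frac12$, these lemmas and Lemma \ref{lem: z} give $N\ge2$. In either case $\frac N6+\kappa>\frac23$.

Now let $\tau_2=0$. Since $\kappa>0$, Lemma \ref{lem: RR} gives $\tau_3\ge1$ and $N=\sigma+\tau_3$. By Lemma \ref{lem: pole}, $\kappa\ge\frac13$, and $\gamma/t\in\R_p^+$ for some $p$ and some $\gamma$ of degree three. It is enough to prove that $\sigma\ge1$. Indeed, then $N\ge2$, and the theorem follows from \eqref{eq: slope} and Lemma \ref{lem: pole}.

Assume that $\sigma=0$, so that $K_X$ is Cartier. The fibre $X_p$ is Cohen--Macaulay and has degree one with respect to $K_X$, so it is integral. Its canonical ring $\R_p/t\R_p$ is then a domain in which $\gamma=0$. Since $\tau_2=0$, there is no relation of degree at most two among $x_0,x_1,y$. So $\gamma$ is irreducible, and we may assume that $\gamma\equiv x_1^3\pmod{x_0}$. The curve $\{x_0=0\}\subset X_p$ is also Cohen--Macaulay of degree one, hence reduced. Thus $x_1$ vanishes on it, and $x_1/x_0$ is regular on $X_p$. It is then constant, a contradiction.
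\end{proof}

\section{Equations of simple and exceptional fibrations}\label{sec: models}

In Sections \ref{sec: models}--\ref{sec: scheme}, $f\colon X\to\PP^1$ is simple or exceptional, with
\[
d\ge0,\qquad\delta=3d+N\ge25.
\]
In the exceptional case this means $d\ge8$. Let $\Q\subseteq\R^+$ be the subalgebra generated in degrees at most two. Its stalks are the rings $P_p$. By Lemma \ref{lem: z}, $\R_5^-$ is $\det\R_1\otimes\E_2$ in the simple case and $\det\R_1\otimes\E_2(p)$ in the exceptional case. From now on $z$ denotes a local generator of $\R_5^-$. Then $X$ is the double cover $z^2=G$ of $\Proj\R^+$, where
\[
G\in H^0(\PP^1,\B),\qquad\B=\R_{10}^+\otimes(\R_5^-)^{-2}.
\]
Conversely, suppose that we are given $\Q$ and $G$, together with $p$ and $\gamma$ in the exceptional case, and that the resulting $X$ has canonical singularities. Then adjunction identifies $\hol_X(1)$ with $\omega_{X/\PP^1}$, so $X$ is a simple or exceptional fibration with these data.

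\subsection{Simple fibrations of type \texorpdfstring{$(r,s)$}{(r,s)}}\label{subsec: simple}
Write $\R_1=\hol(d_0)x_0\oplus\hol(d_0+e)x_1$ with $e\ge0$. The algebra $\Q$ is determined by the extension
\[
0\to\hol(d-e)x_0^2\oplus\hol(d)x_0x_1\oplus\hol(d+e)x_1^2\to\R_2\otimes\E_2^{-1}\to\hol\to0.
\]
As in \cite[Lemma 5.1]{CHPZ}, its class lies in $H^1(\hol(d-e))$. Hence
\begin{equation}\label{eq: R2}
\R_2\otimes\E_2^{-1}=\hol(-s)y_0\oplus\hol(-r)y_1\oplus\hol(d)x_0x_1\oplus\hol(d+e)x_1^2,
\end{equation}
where $e=d+r+s$ and
\[
x_0^2=g_0y_0+g_1y_1
\]
for coprime binary forms $g_0,g_1$ of degrees $r,s$. If the extension splits, we take $r=0$, $y_0=x_0^2$ and $y_1=y$. Otherwise $1\le r\le s$. We call $(r,s)$ the \emph{type} of $\Q$. Note that $2d_0=2d+N-r-s$. The hypersurfaces in toric fourfolds of \cite{CHPZ} are the simple fibrations with $r=0$.

For a simple fibration, $\B\cong\Q_{10}\otimes\E_2^{-5}(N)$ is the direct sum of the line bundles generated by the $36$ monomials
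\[
x_0^{\bar a}x_1^ay_1^by_0^{5-\lceil a/2\rceil-b},\qquad0\le a\le10,\quad0\le b\le5-\lceil a/2\rceil,
\]
where $\bar a\in\{0,1\}$ is the parity of $a$. Their degrees are
\begin{equation}\label{eq: n}
n_{a,b}=N-5s+a(d+s)+\lfloor a/2\rfloor r+b(s-r).
\end{equation}
In particular $\chi(\B)=125d+36N+36$. If $s\le0$, all $n_{a,b}$ are non-negative. If $s>0$, then
\begin{equation}\label{eq: monotone}
n_{a,b}\le n_{a,b+1}\le n_{a+1,b}.
\end{equation}

\begin{df}\label{def: admissible}
A pair of integers $(r,s)$ is \emph{admissible} if $r+s\equiv N\pmod2$, $2s\le3d+N+r$, and one of the following holds:
\begin{itemize}
\item[(i)] $r=0$ and $s\ge-d$;
\item[(ii)] $1\le r\le\min\{s,N/5\}$ and $s\le\max\{d+\frac N2,\,N-4r\}$.
\end{itemize}
\end{df}

\begin{prop}\label{prop: exist simple}
A simple fibration of type $(r,s)$ exists if and only if $(r,s)$ is admissible.
\end{prop}

The case $r=0$ is \cite[Proposition B.1]{CHPZ}. The proof is in Appendix \ref{app: sing}.

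\subsection{Exceptional fibrations of type \texorpdfstring{$[s,j]$}{[s,j]}}
Here $\B\cong\R_{10}^+\otimes\E_2^{-5}\subseteq\Q_{10}\otimes\E_2^{-5}(3p)$. If $r\ge1$, the summands of the last bundle not divisible by $x_1$ have degree at most $3-5r<0$. Then $x_1$ divides $G$, which is impossible. So $r=0$, and $s=e-d$ is even.

Let $t$ be an affine coordinate on $\PP^1$ vanishing at $p$. Define weights
\[
w(x_0)=-\tfrac s2,\qquad w(x_1)=d+\tfrac s2,\qquad w(y)=0,\qquad w(u)=w(\gamma)+1,
\]
where the weight of a polynomial in $x_0,x_1,y$ is the least weight of its monomials. By \eqref{eq: Pu}, the sections of $\B$ are the Laurent polynomials $\sum_kt^kG_k(x_0,x_1,y)$ such that $w(G_k)\ge k$ and $\gamma^i\mid G_{-i}$ for $i>0$. Since $w$ is additive on products, $H^0(\B)$ has the basis
\begin{equation}\label{eq: basis}
t^kg\quad(0\le k\le w(g)),\qquad u^ig\quad(i\ge1,\ w(u^ig)\ge0).
\end{equation}
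Here $g$ runs through the monomials in $x_0,x_1,y$ that make the total degree $10$. There are $20+9+2=31$ monomials $u^ig$ of degree $10$ with $i\ge1$, and $\chi(\B)=125d+36+31$.

If $s\le0$, all weights are non-negative. If $s>0$, the monomials
\[
\gamma_0=x_0^3,\quad\gamma_1=x_0y,\quad\gamma_2=x_0^2x_1,\quad\gamma_3=x_1y,\quad\gamma_4=x_0x_1^2,\quad\gamma_5=x_1^3
\]
have strictly increasing weights. In that case we say that $X$ has \emph{type} $[s,j]$ if $w(\gamma)=w(\gamma_j)$.

\begin{prop}\label{prop: exist exc}
Exceptional fibrations exist for every even $s$ with $-d\le s\le0$. For even $s>0$, one of type $[s,j]$ exists if and only if $s\le\max I_j$, where $I_j$ is as in Theorem \ref{thm: main1}.
\end{prop}

This is also proved in Appendix \ref{app: sing}.

\subsection{The canonical divisor}

\begin{lem}\label{lem: ample}
We have $d_0\ge3$, and $K_X$ is ample. Moreover $h^1(\hol_X)=h^2(\hol_X)=0$ and $p_g=3d+N-2$. The volume is $4d+\frac32N-6$ in the simple case and $4d-\frac83$ in the exceptional case.
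\end{lem}

\begin{proof}
In the simple case, admissibility gives $4d_0\ge d+N-3r\ge\frac13\delta>8$. In the exceptional case, $2s\le3d+3$ gives $4d_0\ge d+1>8$. Also $d_2\ge\frac23\delta>6$. By the filtration used in \eqref{eq: degree}, $\R_m^+(-3m)$ is globally generated. Hence $K_{X/\PP^1}-3F=K_X-F$ is nef. As $K_X$ is $f$-ample, it is ample. The invariants follow from \eqref{eq: vanishing} and \eqref{eq: slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main4}]
Let $X_0\to\PP^1$ be given by Proposition \ref{prop: fibration}. Then $\delta=p_g+2$, and $K_{X_0/\PP^1}^3=K_X^3+6\le\frac43\delta+\frac23$. By Theorem \ref{thm: gap}, either the fibration is simple with $N\le4$, or equality holds and it is exceptional, with $p_g=3d$. If $p_g\ge23$, then $K_{X_0}$ is ample by Lemma \ref{lem: ample}.
\end{proof}

\section{Irreducible components of the moduli spaces}\label{sec: moduli}

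\subsection{Deformations and the dimension of the strata}
Fix $d$ and $N$. Let $\mathfrak A$ be the stack of pairs $(B,\Q)$, where $B\cong\PP^1$ and $\Q$ is a graded algebra with these invariants, locally isomorphic to $\hol_B[x_0,x_1,y]$. In the exceptional case we add to the data a point $p\in B$ and a line $[\gamma]$ in the six-dimensional fibre of $\Q_3$ at $p$.

The sheaf $\mathcal D$ of $\hol_B$-derivations of $\Q$ of degree zero is an extension of $\mathcal End(\R_1)$ by $\R_2\otimes\E_2^{-1}$. So $\chi(\mathcal D)=3d+8$. The stack $\mathfrak A$ is smooth, of dimension $-3d-11$ in the simple case and $-3d-5$ in the exceptional case. Let $\mathfrak X$ be the stack of objects of $\mathfrak A$ together with a section $G\in H^0(\B)$ for which $X$ has canonical singularities.

\begin{prop}\label{prop: open}
The morphism $\mathfrak X\to\mathfrak M_{K^3,p_g}$ is an open immersion. Every irreducible component of $\mathfrak X$ has dimension at least $D$, where $D=122d+36N+25$ in the simple case and $D=122d+62$ in the exceptional case.
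\end{prop}

\begin{proof}
In a family defined by such data, $\omega^{[m]}_{X/B}=\hol_X(m)$ is flat and commutes with base change, so the morphism is defined. Since $d_0\ge3$, the canonical image of $X$ is a smooth scroll of degree $p_g-2>2$, and $f$ is induced by its unique ruling by lines. The data are therefore intrinsic to $X$. So the morphism is injective on points and bijective on automorphism groups, and it remains to show that it is \'etale.

Let $X_A$ be a deformation of $X$ over a local Artin ring $A$. The groups $H^1(\hol_X)$, $H^2(\hol_X)$ and $H^1(\hol_X(F))$ vanish. Hence $f$ lifts to $X_A\to\PP^1_A$, uniquely up to an automorphism of the target. By \eqref{eq: vanishing}, the relative canonical algebra $\R_A$ is a flat deformation of $\R$.

Locally on $\PP^1$, the generators and relations of $\R$ lift to $\R_A$. After completing the square, the relations are $z^2=G_A$ and, near $p$, $t_Au=\gamma_A$, where $t_A$ lifts $t$. Let $\Q_A$ be the subalgebra generated in degrees at most two, and let $p_A=\{t_A=0\}$. Normalizing $z$ by \eqref{eq: z} and Lemma \ref{lem: z}, we obtain a unique deformation of the data that induces $X_A$. This proves the first claim.

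Locally on $\mathfrak A$, the cohomology of $\B$ is computed by a map of vector bundles $E^0\to E^1$. Thus $\mathfrak X$ is locally cut out in $E^0$ by $\operatorname{rk}E^1$ equations. Its components have dimension at least $\dim\mathfrak A+\chi(\B)=D$.
\end{proof}

Let $V(r,s)$ and $V[s,j]$ be the strata of $\mathfrak X$ of the given types. Each is the image of an open subset of an affine space, whose coordinates are the coefficients of $G$ and of $g_0,g_1$ or $\gamma$. So the non-empty strata are irreducible and unirational.

In $\mathfrak A$, fixing $e$ is a condition of codimension $(e-1)_+$. For fixed $\R_1$, the extension classes of type $(r,s)$ have codimension $(s-r-1)_+$. This is clear for $r=0$. For $r\ge1$, counting pairs $(g_0,g_1)$ up to changes of $y_0,y_1$ shows that they form a set of dimension $\min\{2r,r+s-1\}$ in $H^1(\hol(-r-s))$. Setting
\begin{equation}\label{eq: phi}
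\varphi(r,s)=\sum_{a,b}(-n_{a,b}-1)_+-(d+r+s-1)_+-(s-r-1)_+,
\end{equation}
where the first sum is $h^1(\B)$, we obtain
\begin{equation}\label{eq: dim simple}
\dim V(r,s)=122d+36N+25+\varphi(r,s).
\end{equation}

In the exceptional case, let $\varphi_0(s)$ be $\varphi(0,s)$ computed with $N=0$. Let $\mu(s,j)$ be the number of monomials $u^ig$ of degree $10$, with $i\ge1$, that have negative weight for the type $[s,j]$. The condition on $\gamma$ has codimension $j$, so \eqref{eq: basis} gives
\begin{equation}\label{eq: dim exc}
\dim V[s,j]=122d+62+\varphi_0(s)-\mu(s,j)-j.
\end{equation}

\subsection{The moduli space of simple fibrations}

\begin{lem}\label{lem: monotone}
Let $(r,s)$ and $(r',s')$ be admissible, with $s\ge s'$ and $e\ge e'$. If $\varphi(r',s')>0$, then $\varphi(r,s)\ge\varphi(r',s')$.
\end{lem}

\begin{proof}
The set $I=\{(a,b):n'_{a,b}<0\}$ is non-empty. By \eqref{eq: monotone} it contains $(0,0)$, so $s\ge s'>N/5\ge\max\{r,r'\}$. Thus the last two terms of \eqref{eq: phi} contribute $-(d+2s-2)$, and likewise for $(r',s')$. By admissibility $n'_{3,0}\ge0$ and $n'_{0,5}\ge0$. Hence $a\le2$ on $I$, and $(0,5)\notin I$. From \eqref{eq: n},
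\[
n'_{a,b}-n_{a,b}=(5-\lceil a/2\rceil-2b)(s-s')+(b-\lfloor a/2\rfloor)(e-e').
\]
We sum this over $I$. For fixed $a$, the values of $b$ form an initial segment. So the coefficients of $s-s'$ have a non-negative sum for each $a$, and this sum is at least $5$ for $a=0$. The only negative coefficient of $e-e'$ is $-1$, at $(2,0)$. If $(2,0)\in I$, then $(0,1)\in I$ by \eqref{eq: monotone}, and this contributes $+1$. Therefore $\varphi(r,s)-\varphi(r',s')\ge3(s-s')\ge0$.
\end{proof}

\begin{thm}\label{thm: components simple}
In the simple case, the irreducible components of $\mathfrak X$ are the closures of the strata $V(r,s)$ with $(r,s)$ admissible and $\varphi(r,s)\ge0$.
\end{thm}

\begin{proof}
Every component is the closure of a stratum, and $\varphi\ge0$ on that stratum by Proposition \ref{prop: open}. Conversely, suppose that $\varphi(r,s)\ge0$ and that $V(r,s)$ lies in the closure of another stratum $V(r',s')$. Then $\varphi(r',s')>\varphi(r,s)\ge0$, so $s'>0$. Semicontinuity of the splitting types of $\R_1$ and of \eqref{eq: R2} gives $e\ge e'$ and $s\ge s'$. This contradicts Lemma \ref{lem: monotone}.
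\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
A simple fibration over $\PP^1$ with $h^2(\hol_X)=0$ has $p_g=\delta-2$, so its invariants $d,N$ are those in the statement. By Proposition \ref{prop: open} and Theorem \ref{thm: components simple}, only the counts remain.

If $s>r$, the terms of \eqref{eq: phi} with $a=0$ and $b\le4$ give
\begin{equation}\label{eq: threshold}
\varphi(r,s)\ge13s+10r-d-5N-3.
\end{equation}
Suppose that $s>N$. If $4s\le d+N+1$, this is an equality. Otherwise its right side is non-negative. So for $s>N$ we have $\varphi(r,s)\ge0$ if and only if $13s+10r\ge d+5N+3$. For $s\le0$ we have $\varphi\ge0$ if and only if $e\le1$.

Hence, for fixed $N$ and up to a bounded error, $s$ runs with step two from $d/13$ to $3d/2$ when $r=0$, and from $d/13$ to $d$ when $1\le r\le N/5$. This gives the first count.

For any $N$, the pairs of the right parity with $1\le r\le N/5$ and $\frac{d+5N+3}{13}\le s\le d+\frac N2$ give components, by \eqref{eq: threshold}. There are $\frac1{260}N(24d+3N)+O(p_g)$ of them. This gives the second count.
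\end{proof}

\subsection{The moduli space of exceptional fibrations}

\begin{thm}\label{thm: components exc}
In the exceptional case, the irreducible components of $\mathfrak X$ are the closures of the locus $s\le0$, of the strata $V[s,j]$ with $s\in I_j\cap2\ZZ$, and of $V[2,1]$ when $d\le15$.
\end{thm}

\begin{proof}
The locus $s\le0$ is open, and $h^1(\B)=0$ on it. Its part with $e\le1$ is irreducible and unirational of dimension $D$, and the rest has smaller dimension. So it gives exactly one component.

Now let $V[s,j]$ be non-empty. The function $\mu(s,j)$ is non-increasing in $j$. Call $j$ a \emph{jump} if $j=0$ or $\mu(s,j)<\mu(s,j-1)$.

\textbf{Step 1.} We have $\mu(s,j)+j\le26$.

A monomial in $x_0,x_1,y$ of degree $10$ that is divisible by $x_1^4$ has weight at least $4d-s\ge0$. Moreover $w(u^ig)>w(\gamma_j^ig)$. Among the $31$ monomials $\gamma_j^ig$, at least $7$ are divisible by $x_1^4$, and at least $13$ are when $j\ge2$. The claim follows.

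\textbf{Step 2.} The closure of $V[s,j]$ is a component if and only if $j$ is a jump and $\dim V[s,j]\ge D$.

The second condition is necessary by Proposition \ref{prop: open}. If $j$ is not a jump, the basis \eqref{eq: basis} is the same for $j$ and $j-1$. Replacing $\gamma$ by $\gamma+\lambda\gamma_{j-1}$ then deforms $X$ into $V[s,j-1]$.

Assume both conditions. By semicontinuity, $V[s,j]$ can only lie in the closure of a stratum with $s'<s$, or with $s'=s$ and $j'<j$. The latter is impossible. Indeed, the coefficients of the monomials $u^ig$ depend continuously on $(\gamma,G)$, and one of them vanishes for all types $[s,j']$ with $j'<j$ but not for a general $G$ of type $[s,j]$. The locus $s'\le0$ has dimension $D$, so it is excluded too. Finally, let $2\le s'\le s-2$. Then \eqref{eq: phi} gives $\varphi_0(s)-\varphi_0(s')\ge13(s-s')\ge26$. By Step 1, $\dim V[s',j']\le\dim V[s,j]$, which excludes the remaining strata.

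\textbf{Step 3.} Suppose that $4s\le d+1$.

Then $\varphi_0(s)=13s-d-3$. If $x_1$ divides $\gamma_j^ig$, then $w(u^ig)\ge d+1-4s\ge0$. Counting the other monomials, we find
\[
\mu(s,j)=8,\,8,\,0,\,0,\,0,\,0\qquad\text{for } j=0,\dots,5,
\]
except that $\mu(2,1)=7$, because of $u^2y^2$. By Step 2, we get components for $j=0$ when $13s\ge d+11$, for $j=2$ when $13s\ge d+5$, and for $[2,1]$ when $d\le15$.

\textbf{Step 4.} Suppose that $4s\ge d+2$.

Then $s\ge4$ and $\varphi_0(s)\ge9s-1>26$, so the dimension condition holds. It remains to find the jumps. We list monomials with their weights for the types $[s,j-1]$ and $[s,j]$. The integer $k$ ranges from $1$ to $4$ when $j=1,3$, and from $1$ to $3$ when $j=4$.
\[
\begin{array}{cccc}
j&\text{monomial}&[s,j-1]&[s,j]\\ \hline
1&ux_0^{2k-2}x_1y^{4-k}&d+1-ks&d+1-(k-1)s\\
2&u^3x_0&3-2s&3d+3-2s\\
3&ux_0^{2k-1}y^{4-k}&d+1-ks&d+1-(k-1)s\\
4&ux_0^{2k+1}y^{3-k}&d+1-ks&2d+1-ks\\
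4&ux_0^6x_1&2d+1-2s&3d+1-2s\\
5&ux_0^7&2d+1-3s&3d+1-2s
\end{array}
\]
Take the least $k$ with $ks\ge d+2$. The first three rows show that $j=1,2,3$ are always jumps.

Among the monomials $u^ig$, the least weight is that of $ux_0^7$. So $j=4$ can be a jump only if $3s\ge d+2$, and $j=5$ only if $3s\ge2d+2$. These conditions are also sufficient. For $j=4$, use the fourth row if $s\le d$ and the fifth if $s>d$. For $j=5$, use the last row. Together with Proposition \ref{prop: exist exc}, this gives the intervals $I_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
By Theorem \ref{thm: main4}, Propositions \ref{prop: exist simple} and \ref{prop: exist exc}, and Lemma \ref{lem: ample}, the non-empty cases are (A) and (B). In (A) all the threefolds are simple fibrations, and in (B) all are exceptional.

In case (A) we have $r=0$ and $d\ge7$. There is one component with $s\le0$. For $s>N$, the stratum $V(0,s)$ gives a component if and only if $13s\ge d+5N+3$. For $s=N\ge1$ we have $\varphi(0,s)\ge8N-2-d$, with equality if $d\ge3N-1$. So the same criterion holds, except for an additional component when $d=8N-2$. The remaining cases are $(N,s)=(3,1)$ and $(4,2)$, where $\varphi$ is $1-d$ and $7-d$ respectively. These add a component only for $(N,d)=(4,7)$. In terms of $d_0=\frac12(2d+N-s)$, admissibility and the criterion read
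\[
\frac{d+N}4\le d_0\le\frac{25d+8N-3}{26}.
\]
This gives $\nu$.

By Lemma \ref{lem: monotone}, the largest stratum has $d_0=\lceil\frac{d+N}4\rceil$, which is less than $d/2$. There $n_{a,b}$ is negative exactly for $a=0$, $b\le4$, for $a=1$, $b\le3$, and for $a=2$, $b\le1$. Hence $\varphi(0,s)=28s-9d-11N-9$, and \eqref{eq: dim simple} gives the dimension.

Case (B) follows from Theorem \ref{thm: components exc}, \eqref{eq: dim exc} and the last formula with $N=0$.
\end{proof}

\section{Non-reduced and embedded components}\label{sec: scheme}

Let $X$ be a simple fibration of type $(0,s)$ with $s>0$. Putting $x_0=1$, write its equation as $G=\sum c_{a,b}x_1^ay^b$, where $c_{0,5}=c$ and
\[
\deg c_{a,b}=n_{a,b}=N+ae-(5-b)s.
\]
We have $H^1(\mathcal D)=H^1(\hol(-e))\oplus H^1(\hol(-s))$. Represent its elements $(\xi,\eta)$ by principal parts at a non-empty finite set $\Sigma\subset\PP^1$ containing the zeros of $c$. Regluing $\Q$ at $\Sigma$ by $x_1\mapsto x_1+\xi$, $y\mapsto y+\eta$ gives a versal deformation.

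A section of the deformed bundle $\B$ is given at each point of $\Sigma$ by a polynomial $\tilde G$ with regular coefficients. The condition is that the coefficients of $\tilde G(x_1+\xi,y+\eta)$ come from rational sections of the $\hol(n_{a,b})$ without poles outside $\Sigma$. Let $Z$ be the scheme of triples $(\xi,\eta,\tilde G)$. By Proposition \ref{prop: open}, it is smooth over $\mathfrak M_{K^3,p_g}$ near $(0,0,G)$. A vector $(\xi,\eta)$ lifts to a tangent vector of $Z$ if and only if
\begin{equation}\label{eq: tangent}
\xi\,\partial_{x_1}G+\eta\,\partial_yG=0\quad\text{in }H^1(\B).
\end{equation}

\begin{lem}\label{lem: forms}
Let $0\le l_i\le e-1$ and $\sum l_i\ge e-1$. Then there are binary monomials $h_i$ of degree $e-1-l_i$ such that the map $(h_i)\colon H^1(\hol(-e))\to\bigoplus_iH^1(\hol(-l_i-1))$ is injective.
\end{lem}

\begin{proof}
By duality, we need the multiples of the $h_i$ to span the $e-1$ monomials of degree $e-2$. The multiples of $h_i$ span $l_i$ consecutive monomials, whose position we may choose freely.
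\end{proof}

\subsection{Components of multiplicity \texorpdfstring{$2^N$}{2\textasciicircum N}}

\begin{prop}\label{prop: multiplicity}
Suppose that $N<s\le\frac14(d+N)$ and $13s\ge d+5N+3$. Then for general $G$, the completed local ring of $Z$ at $(0,0,G)$ is
\[
\CC[[v,\lambda_1,\dots,\lambda_N]]/(\lambda_1^2,\dots,\lambda_N^2),
\]
where $v$ is a system of coordinates on $H^0(\B)$.
\end{prop}

\begin{proof}
Here $n_{a,b}<0$ exactly when $a=0$ and $b\le4$. So $G(0,y)=cy^5$, and $c$ has distinct zeros $t_1,\dots,t_N$. For the four forms
\begin{equation}\label{eq: four}
c_{1,0},\quad c_{1,1},\quad c_{1,2},\quad c\,c_{1,3},
\end{equation}
the numbers $l_i$ of Lemma \ref{lem: forms} add up to $14s-5N-4\ge e-1$. Since $G$ is general, no non-zero class in $H^1(\hol(-e))$ is killed by all four.

Equation \eqref{eq: tangent} says that $\xi c_{1,b}=0$ for $b\le3$ and that $\xi c_{1,4}+5c\eta=0$. Thus $\xi=0$ and $c\eta=0$. As $s>N$, the solutions form a space of dimension $N$. They are the classes $\eta_\lambda$ with principal part $\lambda_i/(t-t_i)$ at $t_i$.

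There is a family over the ring in the statement. Let $G$, and with it the points $t_i$, vary with $v$, and take $\xi=0$ and $\eta=\eta_\lambda$. The deformed bundle $\B$ is still graded by the exponent of $x_1$. The terms of $G$ divisible by $x_1$ lift, because the corresponding summands have no $H^1$. The term $cy^5$ lifts as well, since
\[
c(y-\eta_\lambda)^5=cy^5-5c\eta_\lambda y^4
\]
is regular at each $t_i$. This family induces a bijection on tangent spaces. So the completed local ring of $Z$ is $\CC[[v,\lambda]]/J$ for an ideal $J\subseteq(\lambda_1^2,\dots,\lambda_N^2)$.

Suppose that the inclusion is strict. By Nakayama's lemma, the quadratic parts of the elements of $J$ span a proper subspace of $\langle\lambda_1^2,\dots,\lambda_N^2\rangle$. They then have a common zero $\lambda\ne0$. This gives a point of $Z$ over $\CC[\epsilon]/(\epsilon^3)$ of the form
\[
\xi=\epsilon^2\xi_2,\qquad\eta=\epsilon\eta_\lambda+\epsilon^2\eta_2,\qquad\tilde G=G+\epsilon G_1+\epsilon^2G_2.
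\]
The coefficient of $\epsilon$ in $\tilde G(\xi,y+\eta)$ is $G_1(0,y)+5c\eta_\lambda y^4$. It is regular everywhere, so it involves only $y^5$. Using this, the coefficients of $\epsilon^2y^b$ for $b\le3$ give
\[
\xi_2c_{1,b}=0\quad(b\le2),\qquad\xi_2c_{1,3}+10c\eta_\lambda^2-20c\eta_\lambda^2=0
\]
in the groups $H^1(\hol(n_{0,b}))$. Since $c^2\eta_\lambda^2$ is regular, $\xi_2$ is killed by all the forms \eqref{eq: four}. So $\xi_2=0$, and $c\eta_\lambda^2=0$ in $H^1(\hol(N-2s))$. The principal parts of $c\eta_\lambda^2$ are $\lambda_i^2c'(t_i)/(t-t_i)$. As $H^0(\hol(2N-2s))=0$, they must all vanish. Hence $\lambda=0$, a contradiction.
\end{proof}

For example, $(d,N,s)=(11,1,3)$ gives a double component for $p_g=32$ and $K^3=\frac{79}2$. By \cite[Proposition B.1]{CHPZ}, its general member is smooth apart from one point of type $\frac12(1,1,1)$.

\subsection{The Gorenstein case}

\begin{prop}\label{prop: embedded}
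Suppose that $N=0$ and $\frac14d<s\le\frac32d$. Then $\mathfrak M_{K^3,p_g}$ is reduced at a general point of $V(0,s)$. If $e\nmid5s$, it has an embedded component whose generic point lies in $V(0,s)$.
\end{prop}

\begin{proof}
Now $c$ is a non-zero constant. In any family we can therefore remove the $y^4$ term of $G$ by a unique translation of $y$, and this splits the extension defining $\Q$. So we may replace $Z$ by the scheme of tuples $(\xi,G^{(0)},\dots,G^{(3)})$, where $G=y^5+\sum_{b\le3}G^{(b)}(x_1)y^b$.

Let $\rho_k\in\{1,\dots,e\}$ be the residue of $ks$ modulo $e$. The lowest non-zero coefficient of a general $G^{(b)}$ has degree $e-\rho_{5-b}$, and by \eqref{eq: tangent} it kills $\xi$. We have $\frac15<\frac se\le\frac35$, and
\[
\begin{array}{ll}
\rho_2+\rho_3=5s>e&\text{if }s/e\le\frac13,\\[2pt]
\rho_2+\rho_4=6s-e>e&\text{if }\frac13<s/e\le\frac12,\\[2pt]
\rho_3+\rho_5=8s-3e>e&\text{if }s/e>\frac12.
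\end{array}
\]
By Lemma \ref{lem: forms}, with $l_k=\rho_k-1$, every tangent vector at a general $G$ has $\xi=0$. So $Z$ is smooth there.

Let $Z_0$ be the scheme of pairs $(\xi,G^{(0)})$. Its part where $\R_1$ has invariant $e'=d+s'$ has dimension equal, up to a constant, to
\[
\psi(s')=\sum_a(5s'-ae'-1)_+-(e'-1)_+.
\]
This function is non-positive for $s'\le0$ and increasing for $s'>0$, and $\psi(s)\ge4s-d>0$. So $\{\xi=0\}$ is an irreducible component of $Z_0$. At a general point of it, the only first order condition is that $\xi$ be killed by one form of degree $e-\rho_5$. If $e\nmid5s$, this degree is positive, so there are non-zero solutions and $Z_0$ is not reduced.

The projection $Z\to Z_0$ has the section $G=y^5+G^{(0)}$. For general $G^{(0)}$ this equation has canonical singularities, by the argument in \S\ref{subsec: klt}. The local ring of $Z$ at this point contains that of $Z_0$, so it is not reduced. But near this point $Z$ is supported on $\{\xi=0\}$, where it is generically reduced. Hence $Z$ has an embedded component contained in $\{\xi=0\}$.
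\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main3}]
Let $N=0$. The component with $e\le1$ is generically smooth, because $h^1(\B)=0$ there. The others are generically reduced by Propositions \ref{prop: multiplicity} and \ref{prop: embedded}. There are $\frac58d+O(1)$ even values of $s$ in $(\frac14d,\frac32d]$, and $e\mid5s$ for at most two of them. This proves (1). For fixed $N$, Proposition \ref{prop: multiplicity} applies to $\frac12(\frac14-\frac1{13})d+O(1)$ values of $s$. This proves (2).
\end{proof}

\subsection{Final remark}
For $K^3>\frac43p_g-\frac83$, Theorem \ref{thm: main2} accounts for the components that contain a simple fibration, and we do not classify the others. When $N>0$, we have computed multiplicities only in the range of Proposition \ref{prop: multiplicity}. The bound $p_g\ge23$ is needed for the fibration to exist on the canonical model, as the threefold $X(8;2)$ of \cite{CP} shows.

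\appendix

\section{On the existence of the fibration}\label{app: fibration}

When the inequality below is strict, the statement is in \cite{HZ}. We also need the case of equality.

\begin{prop}\label{prop: fibration}
Let $X$ be a canonical threefold with $p_g\ge11$ and $K_X^3\le\frac43p_g-\frac83$. Then there are a crepant birational morphism $X_0\to X$ and a fibration in $(1,2)$-surfaces $X_0\to\PP^1$ with $\delta=p_g+2$.
\end{prop}

\begin{proof}
Since $K_X^3<2p_g-6$, the canonical image has dimension at most two \cite[Theorem 2.4]{Kob}. Suppose that it is a surface. By \cite[Proposition 2.1]{HZ}, which requires only $p_g\ge7$ and $K_X^3<\frac43p_g-2$, some minimal model of $X$ maps to $\PP^1$ with general fibre a $(1,2)$-surface. Let $X_0$ be its relative canonical model. Both summands of $\R_1(-2)$ have sections, so $p_g=\delta-2$.

It remains to exclude that $|K_X|$ is composed with a pencil. Let $B$ be its base, of genus $g$, and let $F$ be the minimal model of its general member. The moving part consists of $a\ge p_g-1$ members. By \cite[Corollary 2.3 and Lemma 3.2]{CCJ}, the difference of the pull-backs of $K_X$ and $\frac a{a+1}K_F$ to a general member is $\QQ$-effective. If $K_F^2\ge2$, this gives $K_X^3\ge2a^3/(a+1)^2>2p_g-6$. So $K_F^2=1$, $q(F)=0$ and $p_g(F)\in\{1,2\}$.

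Let $f\colon X_0\to B$ be the relative canonical model, and let $\delta=\deg f_*\omega_{X_0/B}$. Riemann--Roch on $B$ gives $K_X^3\ge K_{X_0/B}^3+6(g-1)$. The sections of $f_*\omega_{X_0}$ lie in a line subbundle, and $f_*\omega_{X_0/B}$ is nef by Fujita's theorem. Hence $p_g\le\delta+2g-2$ if $g\ge1$, and $p_g\le\delta-1$ if $g=0$. If $p_g(F)=1$, then $K_{X_0/B}^3\ge2\delta$ by \cite{HZslope}, so $K_X^3\ge2p_g-4$. If $p_g(F)=2$ and $g\ge1$, then \eqref{eq: slope} and Lemma \ref{lem: N} give $K_X^3\ge\frac43p_g$. Both contradict the assumption.

So $B=\PP^1$ and $F$ is a $(1,2)$-surface. As $p_g\ge11$, the pencil is free on some minimal model \cite[Corollary 3]{CCJAdd}. Hence $K=K_{X_0}$ is nef. The smaller summand of $\R_1$ has degree $d_0\in\{0,1\}$, and $\delta=p_g+1+d_0$.

The larger summand defines an effective divisor in the class $K-(p_g-1)F$. Its horizontal part $T$ is a prime divisor with $K\cdot T\cdot F=1$. By \eqref{eq: z}, the class $5K-(\delta+d_2-10)F$ contains an effective divisor that does not contain $T$. Therefore
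\[
K^3\ge p_g-1+K^2\cdot T\ge p_g-3+\frac{\delta+d_2}5=\frac43p_g-\frac83+\frac{d_0}3+\frac N{15}.
\]
This forces $d_0=N=0$. By Theorem \ref{thm: gap}, $f$ is simple. Then $K^3=\frac43\delta-6=\frac43p_g-\frac{14}3$, which contradicts the last inequality.
\end{proof}

\section{Singularities of the models}\label{app: sing}

Let $\mathbf Q=\Proj\R^+$ and $\Delta=\{G=0\}\subset\mathbf Q$. Then $K_X$ is the pull-back of $K_{\mathbf Q}+\frac12\Delta$. We write $A(v)$ for the log discrepancy of a divisorial valuation $v$. We use repeatedly that a wedge product of logarithmic differentials has at most a simple pole along any divisor.

\subsection{Gorenstein points}\label{subsec: klt}
Where $K_X$ is Cartier, $X$ is canonical if and only if $(\mathbf Q,\frac12\Delta)$ is klt. The threefold $\mathbf Q$ is klt, being locally a finite quotient of a smooth variety or of $\{tu=\gamma\}$. Let $\Delta$ be general in a linear system with base ideal $\mathfrak b$. By Bertini's theorem on a log resolution, it suffices to show that $A_{\mathbf Q}(v)>\frac12v(\mathfrak b)$ whenever $v(\mathfrak b)>0$.

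Write $y$ for $y_1$. Consider a point with $x_1=y=0$ and $x_0=1$, at which $\mathfrak b$ contains $x_1^3$ and $y^5$. A generator of $\omega_{\mathbf Q}$ is $dt\wedge dx_1\wedge dy$, or $d\log t\wedge dx_1\wedge dy$ on the exceptional fibre. Hence
\[
A_{\mathbf Q}(v)\ge v(x_1)+v(y)\ge\tfrac8{15}v(\mathfrak b).
\]
So a general $X$ is canonical over such points.

\subsection{Proof of Proposition \ref{prop: exist simple}}
By openness we may take $g_0,g_1$ and $G$ general. Let $\s=\{x_1=y_1=0\}$, a section of $\mathbf Q\to\PP^1$.

If $n_{0,5}=N-5r<0$, then $x_1$ divides $G$, which is impossible. If $n_{3,0}=3d+N+r-2s<0$, then by \eqref{eq: monotone} $\Delta$ has multiplicity at least four along $\s$, and $X$ is not canonical. Assume now that both numbers are non-negative. Since also $n_{10,0}\ge0$, the base locus is contained in $\s$. Away from $\s$, the threefold $X$ is quasi-smooth with only points of type $\frac12(1,1,1)$. Over $\s\cap\{x_0\ne0\}$ it is canonical by \S\ref{subsec: klt}.

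There remain the $r$ points of $\s$ where $g_0=0$. Putting $y_0=1$ and $y=y_1$ and eliminating $t$, we identify $\mathbf Q$ near such a point with $\CC^3_{x_0,x_1,y}/\frac12(1,1,0)$. We must show that $X$ is canonical there if and only if $n_{2,1}=2d+N-2s\ge0$ or $n_{0,4}=N-4r-s\ge0$.

Suppose that both are negative. Then $n_{1,2}<0$ too. The monomial valuation $v$ with weights $(\frac12,\frac32,1)$ has $A_{\mathbf Q}(v)=3$ and $v(G)=5$. The function field of $X$ is obtained by adjoining the square root of $G/x_0^2$, which has even value. So $v$ is unramified, and the log discrepancy on $X$ is $3-\frac52<1$. Hence $X$ is not canonical.

For the converse, by openness, it suffices to find one member of the linear system that is canonical at the given point. We can take, in suitable analytic coordinates,
\[
z^2=y^5+x_1^2y\qquad\text{or}\qquad z^2=y^4+x_0x_1^3,
\]
respectively. These have compound Du Val singularities away from the origin. Let $v$ be the valuation of a divisor over $X$ centred at the origin. Then $v(x_0)\ge\frac12$ and $v(y)\ge1$.

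Let $M$ be the smaller of the values of $z^2$ and of the last monomial in the equation. The power of $y$ in the equation has value at least $M$. Writing the canonical generator as $dx_0\wedge dx_1\wedge dy/z$, and as a constant multiple of $dx_0\wedge dy\wedge dz/\partial_{x_1}G$, we get
\[
A_X(v)\ge v(x_0x_1yz)-M.
\]
In the first case this is at least $v(x_0)+\frac12v(y)\ge1$. In the second it is at least
\[
\tfrac23v(x_0)+v(y)-\tfrac16M\ge\tfrac23v(x_0)+\tfrac13v(y)\ge\tfrac23.
\]
Since $2A_X(v)$ is an integer, $A_X(v)\ge1$ in both cases. \qed

\subsection{Proof of Proposition \ref{prop: exist exc}}
The coefficient of $y^5$ in $G$ is a non-zero constant. So $K_X$ is Cartier away from the point $P$ of the exceptional fibre at which only $u$ is non-zero. Near $P$ we have $\mathbf Q\cong\CC^3_{x_0,x_1,y}/\frac13(1,1,2)$.

If $G$ contains $u^3x_1$, then $P\in X$ is a terminal point of type $\frac13(1,2,2)$. Suppose instead that $w(u^3x_1)<0$. Then $G$ contains neither $u^3x_0$ nor $u^3x_1$. The valuation $v$ with weights $\frac13(1,1,2)$ has $A_{\mathbf Q}(v)=\frac43$ and $v(G)=\frac43+k$, where $k=v(G/y^2)$ is a non-negative integer. The log discrepancy on $X$ is $\frac23-\frac k2$ for even $k$, and $\frac43-k$ for odd $k$. So $X$ is not canonical. The condition $w(u^3x_1)\ge0$ reads $4s\le d+3$ for $j=0$, and $s\le d+3$ for $j=1$. Both imply $2s\le3d$. For $j\ge2$ it holds whenever $2s\le3d+3$.

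The base locus lies in $\{x_1=y=0\}$. If $2s\le3d$, then $w(x_0^7x_1^3)=3d-2s\ge0$, and \S\ref{subsec: klt} shows that a general $X$ is canonical away from $P$. This includes the case $s\le0$.

Suppose that $2s>3d$ and $j\ge2$. For $X$ to be canonical, some element of the basis \eqref{eq: basis} must have multiplicity at most three at the point $x_1=y=0$ of the general fibre. The multiplicity of $u^ig$ there equals that of $\gamma_j^ig$. Apart from $x_0^7x_1^3$, the monomials of degree $10$ and multiplicity at most three have weight at most $2d-2s<-3$. So we need $\gamma_j^ig=x_0^7x_1^3$ for some $g$ and some $i\ge2s-3d$.

The largest $i$ for which $\gamma_j^i$ divides $x_0^7x_1^3$ is $3,0,1,1$ for $j=2,3,4,5$. This gives the stated bounds. Conversely, when they hold, the corresponding $\gamma^ig$ equals $x_1^3$ times a unit along $\{x_1=y=0,\ x_0\ne0\}$, also over $t=\infty$. So $x_1^3\in\mathfrak b$ there, and \S\ref{subsec: klt} applies again. \qed

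\end{document}
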